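\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\W}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Maximal $L^p$-regularity at the endpoint\\ and under minimal off-diagonal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which off-diagonal estimates on a real semigroup $(e^{tL})_{t>0}$, bounded analytic on $L^2$, force maximal regularity on $L^p$. We show that $L^{p_0}$--$L^2$ estimates with summable decay improve themselves. As a result, maximal regularity holds, with weights, at the endpoint $p=p_0$ and slightly beyond it. Summability cannot be weakened. If the semigroup is known to be bounded on $L^{p_0}$ and locally smoothing, then logarithmic decay is enough, and we find the exact range of exponents. With no decay the conclusion fails, even for positive semigroups. This answers a question of Fackler.
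\end{abstract}

\noindent{\bf Key words:} maximal regularity, off-diagonal estimates, Gehring's lemma, $R$-boundedness, positive semigroups.

\medskip\noindent{\bf AMS Classification:} 47D06, 42B25, 35K90.

\tableofcontents

\section{Introduction}

Throughout, $(Y,d,\nu)$ is a metric space with a doubling measure, and $T_t=e^{tL}$ is a bounded analytic $C_0$-semigroup on $L^2=L^2(Y)$. We study the equation
\[
u'(t)-Lu(t)=f(t)\quad (t\in J),\qquad u(0)=0,
\]
on $J=(0,\infty)$ or $J=(0,l)$. Let $1<p<\infty$ and let $w$ be a weight. We say that $L$ has \emph{maximal regularity on $L^p(w)$} if $T$ extends to a $C_0$-semigroup on this space and $f\mapsto Lu$ is bounded on $L^2(J;L^p(w))$. The exponent in time plays no role. Our positive results hold for $J=(0,\infty)$, and our counterexamples already work for bounded $J$.

Maximal regularity always holds on $L^2$ \cite{DS}, but it need not pass to $L^p$ \cite{KL,F1}. It does so under pointwise kernel bounds \cite{HP,CD}. Blunck and Kunstmann \cite{BK} replaced these bounds by off-diagonal estimates, which we write as follows. Fix an order $m\ge1$, and put $\av{f}{s,B}=(\nu(B)^{-1}\int_B|f|^s\,d\nu)^{1/s}$. A semigroup $S$ satisfies $\OD(s,q,\beta)$ if, for all $f\in L^2$ and all balls $B$ of radius $r$,
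\begin{equation}\label{od}
\av{S_{r^m}f}{q,B}\le\sum_{j\ge0}\beta_j\av{f}{s,2^jB}.
\end{equation}
Our starting point is a theorem of Bernicot and Zhao.\footnote{We combine Theorem 1.2 and Proposition 3.9 of \cite{BZ}, reading the hypothesis of the latter with the exponent used in its proof. A variant in terms of maximal functions is treated in Section \ref{sec:max}.}

\begin{thm}[\cite{BZ}]\label{thBZ}
Let $m=2$ and $1\le p_0<2$. Suppose that $T_t$, $tLT_t$ and $t^2L^2T_t$ have $L^2$--$L^2$ off-diagonal decay of order $4$ in the sense of \cite{BZ}, and that $T^*$ satisfies $\OD(2,p_0',\beta)$ with $\sum 2^j\beta_j<\infty$. Then $L$ has maximal regularity on $L^p$ for $p_0<p\le2$, and on $L^p(w)$ for $p_0<p<2$ and $w\in A_{p/p_0}\cap RH_{(2/p)'}$.
\end{thm}

Related criteria are in \cite{KW,K}, and weighted results for elliptic operators are in \cite{AM3}. All the general criteria of this kind that we know of stop short of $p_0$, and all need a polynomial rate of decay tied to the dimension. For particular operators one can pass the endpoint by using their structure. See \cite{H} for the Stokes operator, where this is done with \v{S}ne\u{\i}berg's theorem.

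Our main result shows that no structure is needed for this. It also removes the three $L^2$--$L^2$ assumptions and the factor $2^j$.

\begin{thm}\label{thA}
Let $1<p_0<2$. Suppose that $T^*$ satisfies $\OD(2,p_0',\beta)$ for a non-increasing summable sequence $\beta$. Then there is $p_1\in(1,p_0)$ such that $L$ has maximal regularity on $L^p$ for $p_1<p\le2$, and on $L^p(w)$ for $p_1<p<2$ and $w\in A_{p/p_1}\cap RH_{(2/p)'}$.

In particular $L$ has maximal regularity on $L^{p_0}$, and on $L^{p_0}(w)$ for all $w\in A_1\cap RH_{(2/p_0)'}$.
\end{thm}

The exponent $p_1$ depends only on $p_0$, $\beta$, $m$ and the doubling constant. We do not compute it.

We shall see that summability is needed just to make the semigroup bounded on $L^p$. One may therefore ask how much decay is needed once boundedness is granted. The answer is logarithmic. Put $\alpha(p)=|1/p-1/2|$.

\begin{thm}\label{thB}
Let $1\le p_0<2$ and $a>0$. Suppose that, for all $r>0$, $f\in L^2$ and Borel sets $E,F$,
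\begin{gather}
\|T_{r^m}\|_{p_0\to p_0}\le C,\tag{B}\\
\int_Y\av{T^*_{r^m}f}{p_0',B(x,r)}^2\,d\nu(x)\le C\|f\|_2^2,\tag{S}\\
\|\1_ET_{r^m}\1_F\|_{2\to2}\le C\big(\log(2+d(E,F)/r)\big)^{-a}.\tag{D}
\end{gather}
Then $L$ has maximal regularity on $L^p$ for $p_*<p\le2$, where $p_*\in(p_0,2)$ is given by
\[
\frac1{\alpha(p_*)}=\frac1{\alpha(p_0)}+\frac1a .
\]
In particular, polynomial decay of any positive order in {\rm(D)} gives the whole range $(p_0,2]$.
\end{thm}

Condition (S) expresses local smoothing and involves no decay. On $\R^n$, by Sobolev's embedding on balls, it follows from $\|T_t^*f\|_{\dot H^\sigma}\lesssim t^{-\sigma/m}\|f\|_2$ for some $\sigma>n\alpha(p_0)$.

Both theorems are sharp, and decay cannot be dispensed with. Call $\beta$ \emph{regular} if $0<\beta_{j+1}\le\beta_j\le2\beta_{j+1}$ for all $j$.

\begin{thm}\label{thC}
Let $Y=\R$ and $m=2$. Each of the following occurs for some bounded analytic semigroup $T$ on $L^2$.
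\begin{itemize}
\item[(a)] Given a regular $\beta$ with $\sum\beta_j=\infty$, both $T$ and $T^*$ satisfy $\OD(1,\infty,C\beta)$, but $\sup_{t\le1}\|T_t\|_{p\to p}=\infty$ for every $p\ne2$.
\item[(b)] Given $p_0$ and $a$, conditions {\rm(B)}, {\rm(S)}, {\rm(D)} hold, but maximal regularity fails on $L^p$ for every $p\in(1,p_*]$. If $p_0>1$, there is also an example with polynomial decay in {\rm(D)} for which it fails on $L^{p_0}$.
\item[(c)] $T$ is positive, is bounded analytic on $L^p$ for all $1<p<\infty$, and satisfies {\rm(S)} with $p_0=1$, but maximal regularity fails on $L^p$ for every $p\neq2$.
\end{itemize}
\end{thm}

\begin{rem}
Analytic semigroups of positive \emph{contractions} on $L^p$ have maximal regularity \cite{W}. Fackler \cite{F2} found positive counterexamples on UMD lattices, and asked whether positivity alone suffices on $L^p$ \cite[Problem 4]{F3}. Part (c) shows that it does not.
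\end{rem}

\begin{rem}
Inside the range $(p_0,2]$, Theorem \ref{thA} follows from standard tools (Proposition \ref{pr:w}). The new step is the self-improvement of \eqref{od}. It rests on Gehring's lemma \cite{G}, in the spirit of its parabolic \cite{GS} and non-local \cite{ABES} versions. Theorem \ref{thB} is inspired by the theorems of Carbery \cite{Ca} and Seeger \cite{Se} on Fourier multipliers, where gluing dyadic pieces costs only a logarithm.
\end{rem}

Section \ref{sec2} collects the known results that we use. In Section \ref{sec3} we state two technical theorems and deduce Theorems \ref{thA} and \ref{thB} from them. They are proved in Section \ref{sec4}. Section \ref{sec5} treats exponents $p\ge2$ and contains the counterexamples.

\section{Preliminaries}\label{sec2}

The measure $\nu$ is Borel regular, and $0<\nu(\lambda B)\le C\lambda^\delta\nu(B)<\infty$ for all balls $B$ and $\lambda\ge1$. Working with a metric is no loss. A quasi-distance is equivalent to a power of a metric \cite{MS}, and passing to this metric changes only $m$, the constants and the indexing of $\beta$. We write $M$ for the uncentred maximal operator, and $M_sf=(M|f|^s)^{1/s}$.

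A non-increasing summable sequence $\beta\neq0$ has the regular summable majorant $\max_{i\le j}2^{i-j}\beta_i$. We may therefore assume that it is regular.

A \emph{$\rho$-net} of a set is the family of balls $B_i$ of radius $\rho$ centred at the points of a maximal $\rho$-separated subset. It covers the set with bounded overlap. For any doubling measure $\mu$ we have, uniformly in $j\ge0$,
\begin{equation}\label{net}
\sum_i\frac{\mu(B_i)}{\mu(2^jB_i)}\1_{2^jB_i}\le C,
\end{equation}
because $y\in2^jB_i$ implies $B_i\subset B(y,2^{j+1}\rho)\subset2^{j+2}B_i$.

For $s\le p<q$ let $\W_p(s,q)=A_{p/s}\cap RH_{(q/p)'}$, with the usual Muckenhoupt and reverse H\"older classes. We need two standard facts (see \cite{AM1}). First, for $s<p<q$, we have $w\in\W_p(s,q)$ if and only if $w^{1-p'}\in\W_{p'}(q',s')$. Second, if $w\in\W_p(s,q)$, then $w^{1+\eta}\in\W_p(s,q)$ for some $\eta\in(0,1)$, with control of the constants.

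\begin{thm}[{\cite[Theorem 4.9 and Section 5]{AM1}}]\label{th:ext}
Let $1\le s\le2<q<\infty$. Suppose that a family of pairs $(F,G)$ of functions satisfies $\|F\|_{L^2(v)}\le C\|G\|_{L^2(v)}$ for all $v\in\W_2(s,q)$, with $C$ controlled by the constants of $v$. Then $\|F\|_{L^p(w)}\lesssim\|G\|_{L^p(w)}$ for all $s<p<q$ and $w\in\W_p(s,q)$.
\end{thm}

A family of operators is \emph{$R$-bounded} on $X=L^p(w)$ if
\[
\Big\|\Big(\sum|U_kf_k|^2\Big)^{1/2}\Big\|_X\le C\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|_X
\]
for all finite choices of members $U_k$ and of functions $f_k\in L^2\cap X$. It suffices to consider distinct $U_k$, by Khintchine's inequality. This property passes to adjoints on $X^*$, and so does maximal regularity.

\begin{thm}[Weis \cite{W}, see also \cite{KW}]\label{th:weis}
Let $X=L^p(w)$ with $1<p<\infty$. Then $L$ has maximal regularity on $X$, for $J=(0,\infty)$, if one of the families
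\[
\{\lambda(\lambda-L)^{-1}:\Re\lambda\ge0,\ \lambda\ne0\},\qquad\{T_t,\ tLT_t:t>0\}
\]
is $R$-bounded on $X$. Conversely, maximal regularity on a bounded interval implies that $\{T_t:0<t\le1\}$ is $R$-bounded on $X$.
\end{thm}

Here the uniform boundedness of either family provides the bounded analytic extension of $T$ to $X$. Its strong continuity follows from that on $L^2$ and the reflexivity of $X$.

\section{Two criteria for maximal regularity}\label{sec3}

In this section $S_t=e^{tG}$ is a bounded analytic $C_0$-semigroup on $L^2$. In the applications $S=T^*$.

\subsection{Summable decay}

The first technical result says that $\OD(s,q,\beta)$ improves itself, after an average in time.

\begin{thm}\label{th:self}
Let $1\le s\le2\le q<\infty$ with $s<q$. Suppose that $S$ satisfies $\OD(s,q,\beta)$ with $\beta$ non-increasing and summable. Then there are $q_1>q$ and a summable sequence $\beta'$ such that, for all $f\in L^2$ and all balls $B$ of radius $r$,
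\begin{equation}\label{impr}
\Big(\frac1{r^m}\int_{r^m}^{2r^m}\av{S_tf}{q_1,B}^{q_1}\,dt\Big)^{1/q_1}\le\sum_{j\ge0}\beta'_j\av{f}{s,2^jB}.
\end{equation}
\end{thm}

\begin{rem}
No argument based on \eqref{od} alone can reach the endpoint. On $\R$, for $q>2$ and $1\le j\le N$, let
\[
U_jf=2^{(N-j)/q}\,\1_{[0,2^{-N})}\;2^j\!\int_0^{2^{-j}}f .
\]
Then $\av{U_jf}{q,B}\lesssim\av{f}{1,4B}$ for balls of radius $2^{-j}$. But the functions $f_j=2^{j/q}\1_{[2^{-j-1},2^{-j})}$ show that the $R$-bound of $\{U_j\}$ on $L^q$ is at least $cN^{1/2-1/q}$. The semigroup law is therefore essential.
\end{rem}

\begin{prop}\label{pr:w}
Let $1\le s\le2<q_1<\infty$, and suppose that \eqref{impr} holds with $\beta'$ summable. Then $G$ has maximal regularity on $L^p(w)$ for all $s<p<q_1$ and $w\in\W_p(s,q_1)$.
\end{prop}

\begin{proof}
Let $v\in\W_2(s,q_1)$ and $\overline S_rf=r^{-m}\int_{r^m}^{2r^m}|S_tf|\,dt$. Take an $r$-net $(B_i)$ of $Y$. We use in turn the reverse H\"older condition, \eqref{impr}, the $A_{2/s}$ condition and \eqref{net}:
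\begin{align*}
\|\overline S_rf\|_{L^2(v)}&\lesssim\Big(\sum_iv(B_i)\av{\overline S_rf}{q_1,B_i}^2\Big)^{1/2}
\le\sum_j\beta_j'\Big(\sum_iv(B_i)\av{f}{s,2^jB_i}^2\Big)^{1/2}\\
&\lesssim\sum_j\beta_j'\Big(\sum_i\frac{v(B_i)}{v(2^jB_i)}\int_{2^jB_i}|f|^2v\,d\nu\Big)^{1/2}\lesssim\|f\|_{L^2(v)}.
\end{align*}
Write $R_\lambda=\lambda(\lambda-G)^{-1}$. For $\Re\lambda>0$ the Laplace transform gives
\[
|R_\lambda f|\le|\lambda|\sum_{k\in\Z}2^ke^{-2^k\Re\lambda}\,\overline S_{2^{k/m}}f .
\]
Hence $R_\lambda$ has norm at most $C|\lambda|/\Re\lambda$ on $L^2(v)$. The same holds on $L^2(v^{1+\eta})$ for some $\eta\in(0,1)$.

Choose $\gamma\in(0,\pi/4)$ such that $R_\lambda$ is uniformly bounded on $L^2$ for $|\arg\lambda|\le\pi/2+\gamma$. Given $\lambda$ with $0\le\arg\lambda\le\pi/2$, put
\[
\lambda_z=\lambda e^{i\gamma(1-(1+\eta)z)},\qquad0\le\Re z\le1 .
\]
The operators $R_{\lambda_z}$ are uniformly bounded on $L^2$ in this strip. For $\Re z=1$ we have $|\arg\lambda_z|\le\pi/2-\gamma\eta$, so they are uniformly bounded on $L^2(v^{1+\eta})$. Stein's interpolation theorem with change of measure, at $z=1/(1+\eta)$, bounds $R_\lambda$ on $L^2(v)$. The case $\arg\lambda<0$ is symmetric.

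Thus the pairs $\big((\sum|R_{\lambda_k}f_k|^2)^{1/2},(\sum|f_k|^2)^{1/2}\big)$, with $\Re\lambda_k\ge0$ and $\lambda_k\neq0$, satisfy the hypothesis of Theorem \ref{th:ext}. We conclude by Theorem \ref{th:weis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Apply Theorem \ref{th:self} and Proposition \ref{pr:w} to $S=T^*$, with $s=2$ and $q=p_0'$. Set $p_1=q_1'$ and take adjoints. The case $p=2$ is \cite{DS}.
\end{proof}

\subsection{Logarithmic decay}

Call a set $E$ \emph{$(\eta,r)$-thin} if $\nu(E\cap B)\le\eta\,\nu(B)$ for all balls $B$ of radius $r$. The second technical result does not use the semigroup law.

\begin{thm}\label{th:sq}
Let $2<q_0\le\infty$ and $a,b>0$. Suppose that $(S_t)$ is uniformly bounded on $L^{q_0}$, satisfies {\rm(D)}, and that
\begin{equation}\label{thin}
\|\1_ES_{r^m}\|_{2\to2}\le C\eta^b\quad\text{whenever $E$ is $(\eta,r)$-thin.}
\end{equation}
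Let $q>2$ satisfy
\begin{equation}\label{range}
\alpha(q)<b\quad\text{and}\quad\frac1{\alpha(q)}>\frac1{\alpha(q_0)}+\frac1a .
\end{equation}
Then the operators $\mathbf S(t):(f_j)_{j\in\Z}\mapsto(S_{2^{-jm}t}f_j)_{j\in\Z}$, $t>0$, are uniformly bounded on $L^q(\ell^2)$.
\end{thm}

\begin{cor}\label{co:sq}
Under these assumptions $G$ has maximal regularity on $L^q$.
\end{cor}

\begin{proof}
Condition \eqref{range} also holds for some $\tilde q>q$. The analytic family $\mathbf S(z)$ is bounded on $L^2(\ell^2)$ in a sector, and on $L^{\tilde q}(\ell^2)$ for $z>0$. By Stein's interpolation theorem it is bounded on $L^q(\ell^2)$ in a smaller sector. So the families $\{S_{2^{-jm}z}:j\in\Z\}$ are $R$-bounded on $L^q$, uniformly for $z$ in that sector.

Fix a contour in the sector surrounding $[1,2^m]$. Let $t=2^{-jm}t'$ with $t'\in[1,2^m]$. Cauchy's formula writes $S_t$ and $tGS_t$ as integrals of $S_{2^{-jm}z}$ over the contour, against uniformly bounded scalar kernels. By Minkowski's inequality $\{S_t,tGS_t:t>0\}$ is $R$-bounded, and Theorem \ref{th:weis} applies.
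\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $S=T^*$ and $q_0=p_0'$. If $E$ is $(\eta,r)$-thin, then Fubini's theorem and H\"older's inequality give
\[
\int_E|h|^2\,d\nu\lesssim\int_Y\av{\1_Eh}{2,B(x,r)}^2\,d\nu(x)\le\eta^{2\alpha(p_0)}\int_Y\av{h}{q_0,B(x,r)}^2\,d\nu(x).
\]
So (S) implies \eqref{thin} with $b=\alpha(p_0)$. Apply Corollary \ref{co:sq} and take adjoints.
\end{proof}

\begin{rem}
Theorem \ref{thB} has a weighted form. Assume (S) and (D), and let $U\in A_\kappa$. In place of (B), suppose that $T$ is uniformly bounded on $L^{p_2}(U^{1-p_2/2})$ for some $p_2\in[1,2)$. Then $L$ has maximal regularity on $L^p(U^{1-p/2})$ for all $p<2$ with
\[
\alpha(p)<\frac{\alpha(p_0)}\kappa\quad\text{and}\quad\frac1{\alpha(p)}>\frac1{\alpha(p_2)}+\frac1a .
\]
Indeed, apply Corollary \ref{co:sq} to $U^{-1/2}T_t^*U^{1/2}$ on the doubling space $(Y,d,U\nu)$. Condition (D) is unchanged. A set that is $(\eta,r)$-thin for $U\nu$ is $(C\eta^{1/\kappa},r)$-thin for $\nu$, so \eqref{thin} holds with $b=\alpha(p_0)/\kappa$.
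\end{rem}

\section{Proofs of Theorems \ref{th:self} and \ref{th:sq}}\label{sec4}

\subsection{Proof of Theorem \ref{th:self}}

We take $\beta$ regular and summable, and write $\tau_Bf=\sum_j\beta_j\av{f}{s,2^jB}$.

\begin{lem}\label{le:tail}
Assume $\OD(s,q,\beta)$ with $1\le s\le q<\infty$. Let $B$ have radius $r$, and fix $K\ge1$. Then
\begin{itemize}
\item[(i)] $\av{S_tf}{q,B}\lesssim\tau_Bf$ for $r^m/K\le t\le Kr^m$;
\item[(ii)] $\av{S_tf}{s,B}\lesssim\tau_Bf$ for $0\le t\le Kr^m$;
\item[(iii)] $\tau_B(S_tf)\lesssim\sum_l(\beta*\beta)_l\av{f}{s,2^lB}$ for $0\le t\le Kr^m$.
\end{itemize}
\end{lem}

\begin{proof}
The case $t=0$ is trivial. Let $\rho=t^{1/m}>0$ and let $(B_i)$ be a $\rho$-net of $B$. In case (i) the net has boundedly many balls, and $\tau_{B_i}f\lesssim\tau_Bf$ by doubling and the regularity of $\beta$. This proves (i).

In (ii) we may now assume $\rho\le r$. By Minkowski's inequality,
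\[
\|S_tf\|_{L^s(B)}\le\sum_j\beta_j\Big(\sum_i\nu(B_i)\av{f}{s,2^jB_i}^s\Big)^{1/s}.
\]
If $2^j\rho\le r$, the inner sum is at most $C\int_{2B}|f|^s$ by \eqref{net}. Otherwise $2^kr<2^j\rho\le2^{k+1}r$ for some $0\le k<j$. Then $2^jB_i\subset2^{k+2}B$ with comparable measure, so the inner sum is at most $C\nu(B)\av{f}{s,2^{k+2}B}^s$. Moreover $\beta_j\le\beta_k\le4\beta_{k+2}$. Summing gives (ii).

Finally, (iii) is (ii) applied to each ball $2^kB$.
\end{proof}

Equip $\R\times Y$ with the metric $\max\{|t-t'|^{1/m},d(y,y')\}$ and the measure $\mu=dt\otimes\nu$. This space is doubling, of dimension $D=\delta+m$. Let $\mathcal Mg$ be obtained by applying $M_s$ in $y$ and then $M$ in $t$. The operator $\mathcal M$ is sublinear, contractive on $L^\infty$, and bounded on $L^\sigma$ for $\sigma>s$. We need the following form of Gehring's lemma, and include its classical proof.

\begin{lem}\label{le:geh}
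Let $1\le s<q<\infty$, $A\ge1$, $\Lambda>0$ and $0\le g\in L^q(\mu)$. Suppose that $\av{g}{q,Q}\le A(\mathcal Mg(z)+\Lambda)$ for all balls $Q\subset\R\times Y$ and all $z\in Q$. Then
\[
\int g^{q+\varepsilon}\,d\mu\le2(2A\Lambda)^\varepsilon\int g^q\,d\mu,
\]
where $\varepsilon>0$ depends only on $A$, $s$, $q$ and the doubling constants.
\end{lem}

\begin{proof}
The open set $O_\lambda=\{M_qg>\lambda\}$, where $M_q$ now acts on $\R\times Y$, has finite measure and so is a proper subset. It contains almost all of $\{g>\lambda\}$. Cover it by Whitney balls. A fixed dilate of each of them meets the complement, so
\[
\int_{\{g>\lambda\}}g^q\le C\lambda^q\mu(O_\lambda).
\]
Let $\lambda\ge\lambda_0=2A\Lambda$ and $c=1/(4A)$. By hypothesis, $O_\lambda\subset\{\mathcal M(g\1_{\{g>c\lambda\}})>c\lambda\}$. Fixing $\sigma\in(s,q)$, we get
\[
\int_{\{g>\lambda\}}g^q\le C\lambda^{q-\sigma}\int_{\{g>c\lambda\}}g^\sigma\qquad(\lambda\ge\lambda_0).
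\]
Put $g_N=\min(g,N)$. For $0<\varepsilon\le1$,
\begin{align*}
\int g^qg_N^\varepsilon&=\varepsilon\int_0^N\lambda^{\varepsilon-1}\int_{\{g>\lambda\}}g^q\,d\mu\,d\lambda\\
&\le\lambda_0^\varepsilon\int g^q+C\varepsilon\int g^\sigma\int_0^{g_N/c}\lambda^{q-\sigma+\varepsilon-1}\,d\lambda\,d\mu
\le\lambda_0^\varepsilon\int g^q+C'\varepsilon\int g^qg_N^\varepsilon.
\end{align*}
Choose $\varepsilon$ with $C'\varepsilon\le1/2$, absorb the last term and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:self}]
After rescaling $d$ and $t$, we may assume $B=B(y_B,1)$. Let $f\neq0$, and set
\[
u(t,y)=|S_tf(y)|,\qquad\Omega=(\tfrac12,3)\times2B,\qquad\Lambda=\sup_{0\le t\le3}\tau_B(S_tf).
\]
By Lemma \ref{le:tail}(i), $\av{u}{q,\Omega}\lesssim\Lambda$. The function
\[
\Delta(t,y)=\min\big\{(t-\tfrac12)_+^{1/m},\ (3-t)_+^{1/m},\ (2-d(y,y_B))_+\big\}
\]
is $1$-Lipschitz, is at most $2$, and vanishes outside $\Omega$. We check that $g=\Delta^Du\1_\Omega$ satisfies the hypothesis of Lemma \ref{le:geh}. Let
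\[
Q=(t_0-\rho^m,t_0+\rho^m)\times B_0,\qquad B_0=B(y_0,\rho),\qquad\Delta_0=\Delta(t_0,y_0).
\]

\medskip\noindent\emph{First case: $\rho\ge\Delta_0/6$.}
We may assume that $Q$ meets $\Omega$. Then $\mu(\Omega)\lesssim\min(\rho,1)^{-D}\mu(Q)$, and $\Delta\lesssim\min(\rho,1)$ on $Q$. Hence $\av{g}{q,Q}\lesssim\av{u}{q,\Omega}\lesssim\Lambda$.

\medskip\noindent\emph{Second case: $\rho<\Delta_0/6$.}
Then $y_0\in2B$, $\rho<1$, and $\Delta\le2\Delta_0$ on $Q$. Let $I=(t_0-3\rho^m,t_0-2\rho^m)$. We have $\Delta\ge\Delta_0/2$ on $I\times B(y_0,\Delta_0/2)$, and in particular $I\subset(\frac12,3)$.

Let $t'\in I$ and $|t-t_0|<\rho^m$. Then $S_tf=S_{t-t'}S_{t'}f$ with $\rho^m<t-t'<4\rho^m$. Lemma \ref{le:tail}(i) gives
\begin{equation}\label{rh}
\av{g}{q,Q}\lesssim\sum_{j\ge0}\beta_j\,\Delta_0^D\av{u(t',\cdot)}{s,2^jB_0}\qquad(t'\in I).
\end{equation}
We bound the $j$-th term according to the radius $R=2^j\rho$.
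\begin{itemize}
\item If $R\le\Delta_0/2$, it is at most $C\beta_jM_s(g(t',\cdot))(y)$ for every $y\in B_0$.
\item If $\Delta_0/2<R\le1$, then $2^jB_0\subset4B$ and $\nu(4B)\lesssim\Delta_0^{-\delta}\nu(2^jB_0)$. Since $D\ge\delta/s$, the term is at most $C\beta_j\av{u(t',\cdot)}{s,4B}\lesssim\beta_j\Lambda$.
\item If $2^k<R\le2^{k+1}$ with $k\ge0$, then $k<j$, and $2^jB_0\subset2^{k+2}B$ with comparable measure. The term is at most $C\beta_{k+2}\av{u(t',\cdot)}{s,2^{k+2}B}$. These terms add up to at most $C\Lambda$.
\end{itemize}
Thus $\av{g}{q,Q}\lesssim M_s(g(t',\cdot))(y)+\Lambda$ for all $t'\in I$ and $y\in B_0$. Averaging over $t'\in I$ gives $\av{g}{q,Q}\lesssim\mathcal Mg(z)+\Lambda$ for every $z\in Q$.

\medskip
Lemma \ref{le:geh} now yields $\int g^{q+\varepsilon}\,d\mu\lesssim\Lambda^{q+\varepsilon}\mu(\Omega)$. Since $\Delta\ge1/2$ on $(1,2)\times B$, the left side of \eqref{impr}, with $q_1=q+\varepsilon$, is at most $C\Lambda$. Lemma \ref{le:tail}(iii) completes the proof, with $\beta'=C\,\beta*\beta$.
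\end{proof}

\subsection{Proof of Theorem \ref{th:sq}}

Fix $t=r^m$. Write $r_j=2^{-j}r$, $U_j=S_{r_j^m}$ and $\alpha=\alpha(q)$. Let $(f_j)$ be a finite sequence in $L^2\cap L^q$ such that $F=(\sum|f_j|^2)^{1/2}$ has $\|F\|_q=1$. We claim that, for every set $\Omega$ of finite measure,
\begin{equation}\label{claim}
\sum_j\int_\Omega|U_jf_j|^2\,d\nu\le C\nu(\Omega)^{2\alpha}.
\end{equation}
Since $2\alpha=1-2/q$, this says that $\mathbf S(t)$ is of weak type $(q,q)$. The set of exponents satisfying \eqref{range} is open, so the theorem then follows by Marcinkiewicz interpolation.

For $k\ge0$ let
\[
E_{j,k}=\Big\{x\in\Omega:2^{-k-1}<\frac{\nu(\Omega\cap B(x,2r_j))}{\nu(B(x,2r_j))}\le2^{-k}\Big\},\qquad O_k=\{M\1_\Omega>2^{-k-1}\}.
\]
For each $j$, the sets $E_{j,k}$ partition $\Omega$ up to a null set. If a ball $B$ of radius $r_j$ contains a point $x\in E_{j,k}$, then $B\subset B(x,2r_j)\subset3B$. So $E_{j,k}$ is $(C2^{-k},r_j)$-thin, and
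\begin{equation}\label{thin2}
\|\1_{E_{j,k}}U_j\|_{2\to2}\lesssim2^{-kb}.
\end{equation}
Moreover $\nu(O_k)\lesssim2^k\nu(\Omega)$, and $d(x,O_k^c)\ge2r_j$ for $x\in E_{j,k}$. On $E_{j,k}$ we split $f_j=\1_{O_k}f_j+\1_{O_k^c}f_j$.

\medskip\noindent\emph{The near part.}
By \eqref{thin2} and H\"older's inequality,
\[
\sum_j\|\1_{E_{j,k}}U_j(\1_{O_k}f_j)\|_2^2\lesssim2^{-2kb}\int_{O_k}F^2\,d\nu\lesssim2^{-2k(b-\alpha)}\nu(\Omega)^{2\alpha}.
\]
This is summable in $k$ because $\alpha<b$.

\medskip\noindent\emph{The far part.}
We may assume $O_k\ne Y$. Partition $E_{j,k}$ into the sets
\[
E_{j,k,l}=\big\{x\in E_{j,k}:2^{2^l}\le d(x,O_k^c)/r_j<2^{2^{l+1}}\big\},\qquad l\ge0 .
\]
The key point is that, for fixed $k$ and $l$, a point lies in $E_{j,k,l}$ for at most $2^l$ values of $j$. Hence $\sum_j\nu(E_{j,k,l})\le2^l\nu(\Omega)$.

By \eqref{thin2} and (D), the operator $V_{j,k,l}=\1_{E_{j,k,l}}U_j\1_{O_k^c}$ has norm at most $C\min(2^{-kb},2^{-la})$ on $L^2$. It is uniformly bounded on $L^{q_0}$. Put $\theta=1-\alpha/\alpha(q_0)$. The second condition in \eqref{range} means that $a\theta>\alpha$, so we can fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)a\theta>\alpha$. By the Riesz--Thorin theorem,
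\[
\|V_{j,k,l}\|_{q\to q}\lesssim\gamma_{k,l}:=2^{-\varepsilon b\theta k}\,2^{-(1-\varepsilon)a\theta l}.
\]
We use H\"older's inequality in $x$, then in $j$, together with $\sum_j\|f_j\|_q^q\le\|F\|_q^q=1$:
\[
\sum_j\|V_{j,k,l}f_j\|_2^2\lesssim\gamma_{k,l}^2\sum_j\nu(E_{j,k,l})^{2\alpha}\|f_j\|_q^2\le\gamma_{k,l}^2\,2^{2l\alpha}\nu(\Omega)^{2\alpha}.
\]
This is summable in $k$ and $l$, which proves \eqref{claim}. \qed

\section{Further results and counterexamples}\label{sec5}

\subsection{Exponents $p\ge2$}

Theorem \ref{th:self} and Proposition \ref{pr:w} also apply to $S=T$.

\begin{thm}\label{th:big}
Let $1\le s\le2\le q<\infty$ with $s<q$. Suppose that $T$ satisfies $\OD(s,q,\beta)$ with $\beta$ non-increasing and summable. Then there is $q_1>q$ such that $L$ has maximal regularity on $L^p(w)$ for all $s<p<q_1$ and $w\in\W_p(s,q_1)$.
\end{thm}

For example, consider the hypothesis of \cite{BK},
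\[
\|\1_BT_{r^m}\1_{(k+1)B\setminus kB}\|_{s\to q}\lesssim\nu(B)^{1/q-1/s}g(k),\qquad k\ge0 .
\]
If $g(k)=(1+k)^{-\kappa}$ with $\kappa>\delta/s+1/s'$, then H\"older's inequality gives $\OD(s,q,\beta)$ with a geometric $\beta$. So even the case $q=2$ yields maximal regularity for some $p>2$.

If $g$ decays faster than every power, then covering the annuli by balls of radius $r$ shows that $T^*$ satisfies $\OD(q',s',\beta)$ as well. In particular, when $s>1$, generalized Gaussian $(s,q)$-estimates give maximal regularity for all $p$ in a neighbourhood of the \emph{closed} interval $[s,q]$.

\subsection{Sharpness of the decay conditions}

Let $Y=\R$ and $m=2$. Let $\E_j$ be the operator of averaging over the dyadic intervals of length $2^{-j}$, and put $D_j=\E_{j+1}-\E_j$. Let $h_j$ equal $1$ on the left half of each such interval and $-1$ on its right half. For $\Re z>0$ put
\[
H_z=\sum_{j\in\Z}e^{-4^jz}D_j=\sum_{j\in\Z}\big(e^{-4^{j-1}z}-e^{-4^jz}\big)\E_j .
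\]
Given operators $(K_j)_{j\ge1}$, uniformly bounded on $L^2$, with $K_j=D_jK_jD_j$ and $K_j^2=0$, define
\begin{equation}\label{model}
S_z=H_z+\sum_{j\ge1}4^jz\,e^{-4^jz}K_j .
\end{equation}
For $z=r^2$, the coefficients of $\E_j$ and $K_j$ lie between $0$ and $\psi_j=4^jr^2e^{-4^{j-1}r^2}$. Note that
\begin{equation}\label{psi}
\sum_{j\in\Z}\psi_j\lesssim1,\qquad\sum_{j\ge1}\psi_j\lesssim\frac1{1+r},\qquad\sum_{2^jr\le\eta}\psi_j\lesssim\eta^2 .
\end{equation}

\begin{lem}\label{le:model}
$S$ is a bounded analytic $C_0$-semigroup on $L^2$, and
\begin{equation}\label{read}
S_{4^{-j}}D_j=e^{-1}(D_j+K_j).
\end{equation}
It is bounded on $L^q$ if the $K_j$ are uniformly bounded on $L^q$. If $\beta$ is regular and $|K_jf|\le\sum_{l\ge0}\beta_l\E_{j-l}|f|$ for all $j$, then $S$ satisfies $\OD(1,\infty,C\beta)$.
\end{lem}

\begin{proof}
On the range of $D_j$ we have $S_z=\exp(-4^jz(I-K_j))$, where $K_j=0$ for $j\le0$. The coefficients of the $\E_j$ and $K_j$ are absolutely summable, uniformly in each sector $|\arg z|\le\phi<\pi/2$. This gives all the assertions except the last.

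Write $\tau_Bf=\sum_l\beta_l\av{f}{1,2^lB}$. Let $B$ have radius $r$ and let $x\in B$. Then
\[
\sum_l\beta_l\E_{j-l}|f|(x)\le2\tau_{B(x,2^{-j})}f\lesssim\max\big(2^jr,(2^jr)^{-1}\big)\,\tau_Bf .
\]
The last step uses the regularity of $\beta$ if $2^{-j}\ge r$, and the inclusion $B(x,2^{l-j})\subset2^{l+1}B$ otherwise. It remains to note that $\sum_j\psi_j\max(2^jr,(2^jr)^{-1})\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(a)]
Let $F_j=\Z+[0,2^{-j})$. Since $\sum\beta_l=\infty$, we can choose $N_j\ge j$ such that $\Sigma_j=\sum_{l=j}^{N_j}\beta_l$ lies between $2^{j/2}$ and $2^{j/2}+\beta_0$. Put
\[
R_jf=h_j\1_{F_j}\sum_{l=j}^{N_j}\beta_l\,\E_{j-l}\big(h_j\1_{F_j^c}f\big).
\]
Then $R_j=D_jR_jD_j$ and $R_j^2=0$. The averages are constant on each interval $[n,n+1)$, $n\in\Z$, so $\|R_j\|_{2\to2}\le2^{-j/2}\Sigma_j\lesssim1$. For $f=h_j\1_{[0,2^{N_j})\setminus F_j}$ we find
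\[
R_jf=(1-2^{-j})\Sigma_j\,h_j\1_{[0,2^{N_j})\cap F_j}.
\]
Hence $\|R_j\|_{q\to q}\ge2^{j/2-j/q-1}$, which tends to infinity for $q>2$.

Take $K_j=R_j$ for even $j$ and $K_j=R_j^*$ for odd $j$, and let $T=S$. Lemma \ref{le:model} applies to both $T$ and $T^*$. By \eqref{read}, the norms $\|T_{4^{-j}}\|_{p\to p}$ are unbounded for every $p\ne2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(b)]
Write $\alpha_0=\alpha(p_0)$. Let $n_j=\lceil j^{a/\alpha_0}\rceil$ for the first example, and $n_j=2^j$ for the second. Cut $[1,\infty)$ into consecutive intervals $I_j$ of length $n_j$. Put
\[
K_jf=n_j^{-1/p_0}\Big(\int_{I_j}fh_j\Big)h_j\1_{[0,1)},
\]
and let $T=S^*$. We have $\|K_j\|_{p_0'\to p_0'}=1$ and $\|K_j\|_{2\to2}=n_j^{-\alpha_0}$. So (B) holds.

By Lemma \ref{le:model}, $H$ satisfies $\OD(1,\infty,(C2^{-l})_l)$, which implies the estimate in (S) for $H$. By \eqref{psi}, the sum in \eqref{model} applied to $f$ is pointwise at most $C(1+r)^{-1}\|f\|_2\1_{[0,1)}$. So (S) holds.

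To check (D), let $d(E,F)=\rho r$ with $\rho\ge2$. By \eqref{psi}, the terms of \eqref{model} with $2^jr<\rho^{-1/2}$ contribute $O(\rho^{-1})$. Now let $2^jr\ge\rho^{-1/2}$. Then $2^{-j}<d(E,F)$, so $\1_E\E_j\1_F=0$. If $\1_EK_j\1_F\ne0$, then
\[
\rho r\le1+n_1+\dots+n_j\le C2^j,\qquad\text{whence}\qquad\rho^{1/2}\le C4^j .
\]
For such $j$ we have $n_j^{-\alpha_0}\lesssim(\log\rho)^{-a}$ in the first example, and $n_j^{-\alpha_0}\lesssim\rho^{-\alpha_0/4}$ in the second. This proves (D), with polynomial decay in the second example.

Suppose that $L$ has maximal regularity on $L^p$ for some $p<2$. Put $q=p'$ and $\alpha=\alpha(p)$. By Theorem \ref{th:weis}, $\{S_{4^{-j}}:j\ge1\}$ is $R$-bounded on $L^q$. Test this on the disjointly supported functions $f_j=c_jn_j^{-1/q}h_j\1_{I_j}$. On $[0,1)$ we have $|S_{4^{-j}}f_j|=e^{-1}|c_j|n_j^{\alpha-\alpha_0}$, so
\[
\|(c_jn_j^{\alpha-\alpha_0})\|_{\ell^2}\lesssim\|(c_j)\|_{\ell^q}.
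\]
By the converse of H\"older's inequality, $\sum_jn_j^{1-\alpha_0/\alpha}<\infty$. In the first example this means $1/\alpha>1/\alpha_0+1/a$, that is, $p>p_*$. In the second it means $p>p_0$.
\end{proof}

\subsection{A positive semigroup without maximal regularity}

The construction combines two classical facts. The matrix $(\1_{k>i}/(k-i))$ has uniformly bounded corners although it is unbounded, and translations are not $R$-bounded on $L^p$ for $p\ne2$.

\begin{proof}[Proof of Theorem \ref{thC}(c)]
Fix $N\ge1$ and let $Z_N=\{0,\dots,2^N-1\}\times\Z/N\Z$. For $i<k$, define $l(i,k)$ by requiring that the smallest dyadic block containing $i$ and $k$ has $2^{l(i,k)+1}$ elements. On $\ell^p(Z_N)$ consider the positive operator
\[
\Gamma f(i,\gamma)=\sum_{k>i}2^{-l(i,k)}f\big(k,\gamma-l(i,k)\big).
\]
Let $\Pi_c$ be multiplication by $\1_{\{i\le c\}}$, and put $\Gamma_c=\Pi_c\Gamma(I-\Pi_c)$. Since $2^{-l(i,k)}\le2/(k-i)$, we have
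\[
\|\Gamma_cf(i,\cdot)\|_p\le2\cdot\1_{\{i\le c\}}\sum_{k>c}\frac{\|f(k,\cdot)\|_p}{k-i}.
\]
By Hilbert's inequality, $\|\Gamma_c\|_{p\to p}\le C_p$ for $1<p<\infty$, uniformly in $c$ and $N$.

Let $V_z$ be multiplication by $e^{-2^iz}$, and put
\[
X_z=V_z\Gamma-\Gamma V_z=\sum_{c\ge0}\big(e^{-2^cz}-e^{-2^{c+1}z}\big)\Gamma_c,\qquad
P_z^{(N)}=\begin{pmatrix}V_z&X_z\\0&V_z\end{pmatrix}.
\]
The first formula for $X_z$ shows that $P^{(N)}$ is a semigroup. The second shows that it is positive for $z>0$. For $|\arg z|\le\phi<\pi/2$,
\[
\sum_{c\ge0}\big|e^{-2^cz}-e^{-2^{c+1}z}\big|\le|z|\int_1^\infty e^{-\lambda\Re z}\,d\lambda\le\frac{e^{-\Re z}}{\cos\phi}.
\]
Hence $\|P_z^{(N)}\|_{p\to p}\le C_{p,\phi}\,e^{-\Re z}$, uniformly in $N$.

We now bound the $R$-bound from below. Choose points $\gamma_0,\dots,\gamma_{N-1}\in\Z/N\Z$. For each dyadic block $I$ with $2^{l+1}$ elements, $0\le l<N$, let $I^-$ and $I^+$ be its lower and upper halves. Put $c=\max I^-$, $t_I=2^{-c}\le1$ and $f_I=\1_{I^+\times\{\gamma_l\}}$. By positivity,
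\begin{equation}\label{low}
X_{t_I}f_I\ge c_0\,\Gamma_cf_I\ge c_0\,\1_{I^-\times\{\gamma_l+l\}},\qquad c_0=e^{-1}-e^{-2}.
\end{equation}
A point $i$ lies in the upper half of its block of size $2^{l+1}$ exactly when its $l$-th binary digit is $1$. If $\gamma_l=-l$ for all $l$, it follows that
\[
\Big\|\Big(\sum_I|f_I|^2\Big)^{1/2}\Big\|_p=(N2^{N-1})^{1/p},\qquad
\Big\|\Big(\sum_I|X_{t_I}f_I|^2\Big)^{1/2}\Big\|_p\gtrsim N^{1/2}2^{N/p}.
\]
If $\gamma_l=0$ for all $l$, the first norm is at most $N^{1/2}2^{N/p}$ and the second is at least $c_0(N2^{N-1})^{1/p}$. So the $R$-bound of $\{P_t^{(N)}:0<t\le1\}$ is at least a constant times $N^{\alpha(p)}$.

Let $P=\bigoplus_NP^{(N)}$, and enumerate the underlying set by $\Z$. Then $P$ is a positive bounded analytic $C_0$-semigroup on every $\ell^p(\Z)$, $1<p<\infty$. On $L^p(\R)=\ell^p(\Z;L^p(0,1))$ put
\[
T_t=P_t\otimes e^{t\Delta},
\]
where $\Delta$ is the Neumann Laplacian on $(0,1)$. This semigroup is again positive and bounded analytic. It acts as $P_t$ on functions that are constant on each $[n,n+1)$. So $\{T_t:0<t\le1\}$ is not $R$-bounded for $p\ne2$, and maximal regularity fails by Theorem \ref{th:weis}.

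Finally, the kernel of $I\otimes e^{r^2\Delta}$ is at most $C(1+r^{-1})e^{-c|x-y|^2/r^2}$, and $\|P_{r^2}\|_{2\to2}\lesssim e^{-r^2}$. These two bounds give (S) with $p_0=1$.
\end{proof}

\begin{rem}
For $\lambda=2^c$, the corner of $\lambda\int_0^\infty e^{-\lambda t}P_t^{(N)}\,dt$ dominates $\frac16\Gamma_c$, so \eqref{low} holds for resolvents as well. Thus, for $p\ne2$, the operator $-L$ is not $R$-sectorial of any angle. It therefore has neither bounded imaginary powers nor a bounded $H^\infty$-calculus (see \cite{F3}). This settles all three parts of \cite[Problem 4]{F3}.
\end{rem}

\subsection{The maximal form of the hypothesis}\label{sec:max}

In \cite{BZ}, condition $\OD(2,p_0',\beta)$ serves to verify an inequality between two maximal operators on $J\times Y$, and the main theorem assumes only that inequality. Take $J=(0,\infty)$, test the inequality on $\1_{(0,N)}(t)f(y)$ and let $N\to\infty$. This gives $\av{T^*_{r^m}f}{p_0',B}\lesssim\inf_BM_2f$. By the weak type of $M$, it follows that
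\begin{equation}\label{maxf}
\av{T^*_{r^m}f}{p_0',B}\le C\sup_{j\ge0}\av{f}{2,2^jB}.
\end{equation}
By duality, the $L^2$--$L^2$ assumption of \cite{BZ} on $T_t$ gives $\OD(2,2,(C2^{-4j})_j)$ for $T^*$. So the next result extends this form of their theorem beyond the endpoint too. It also shows that \eqref{maxf} alone is not enough.

\begin{prop}
{\rm(a)} Let $1<p_0<2$. Suppose that \eqref{maxf} holds and that $T^*$ satisfies $\OD(2,2,(C2^{-\eta j})_j)$ for some $\eta\in(0,1]$. Then the conclusion of Theorem \ref{thA} holds.

{\rm(b)} There is a bounded analytic semigroup on $L^2(\R)$ that satisfies \eqref{maxf} with $p_0=1$ and has maximal regularity on no $L^p$ with $p<2$.
\end{prop}

\begin{proof}
(a) Let $S=T^*$, $s=2$ and $q=p_0'$. Repeat the proof of Theorem \ref{th:self} with $\tau_Bf=\sup_j\av{f}{2,2^jB}$. Part (i) of Lemma \ref{le:tail} holds for this $\tau_B$ with the same proof. Part (ii) follows from the lemma applied to $\OD(2,2,(C2^{-\eta j})_j)$, and it gives $\Lambda\lesssim\tau_Bf$. In \eqref{rh} the weighted sum becomes a supremum, and the three bounds that follow it are unchanged. So, for some $q_1>q$, the left side of \eqref{impr} is at most $C\tau_Bf$.

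Apply this to the restriction of $f$ to $2^jB\setminus2^{j-1}B$ (to $B$ if $j=0$). We get the bound $C\av{f}{2,2^jB}$. With $2$ in place of $q_1$, Lemma \ref{le:tail}(ii) gives the bound $C2^{-\eta j}\av{f}{2,2^jB}$. By H\"older's inequality and summation in $j$, \eqref{impr} holds with a geometric $\beta'$ for every exponent in $(q,q_1)$. Proposition \ref{pr:w} and duality finish the proof.

(b) For $N\ge2$, choose pairwise disjoint blocks $J_N$ of $N$ consecutive integers larger than $N$. Choose an integer $0\le k_N\le N$ with $2^{k_N}\simeq\log N$, and let $F_N=\Z+[0,2^{-k_N})$. If $j$ is the $n$-th element of $J_N$, put
\[
b_j=\sum_{1\le i\le N,\ i\ne n}|i-n|^{-1/2}\1_{F_N\cap[i,i+1)},\qquad K_jf=\Big(\int_n^{n+1}fh_j\Big)h_jb_j .
\]
Let $K_j=0$ for all other $j$. Since $\|b_j\|_2\lesssim1$, we may take $T=S^*$ with $S$ as in \eqref{model}. For $x$ in a ball $B$ of radius $r$,
\[
|K_jf(x)|\lesssim\sup_{R\ge1}\av{f}{2,B(x,R)}\lesssim(1+r)^{1/2}\sup_{l\ge0}\av{f}{2,2^lB}.
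\]
Together with \eqref{psi} and Lemma \ref{le:model} for $H$, this gives \eqref{maxf}.

Now take $f_j=h_j\1_{[n,n+1)}$ for $j\in J_N$. Their square function has $L^q$ norm $N^{1/q}$. On $F_N\cap[1,N+1)$ we have $\sum_j|K_jf_j|^2=\sum_jb_j^2\gtrsim\log N$. By \eqref{read}, the $R$-bound of $\{S_{4^{-j}}:j\in J_N\}$ on $L^q$ is at least $c(\log N)^{1/2-1/q}$. This is unbounded for $q>2$, and Theorem \ref{th:weis} gives the claim.
\end{proof}

\end{document}
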